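\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\auleq}{\underset{a.u.}{\leq}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[LIL with unequal row and column variances]{Non-commutative law of iterated logarithm with unequal row and column variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

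\begin{abstract}
Panja, Ricard and Saha proved a law of iterated logarithm (LIL) with constant $\sqrt2$ for non-commutative martingales, normalized by the larger of the column and row variances. We show that, under the same hypotheses, this maximum can be replaced by the logarithmic mean. We also find the best constant when the ratio of the two variances is large. Once the ratio grows like a power of the logarithm, the iterated logarithm disappears and the best constant is the square root of an integer, determined by an integral test. The upper bounds come from an entropy argument, and the extremal martingales from a spin model.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov's law of iterated logarithm \cite{Kol} gives the exact almost sure size of a sum of small independent random variables, and Stout \cite{Stout} carried it over to martingales. In a finite von Neumann algebra, almost sure bounds are replaced by almost uniform (a.u.) ones, and in general only the upper half of the law survives. Konwerska \cite{Kon} treated independent variables, and Zeng \cite{Zeng} obtained the bound $2$ for self-adjoint martingales. Using the triple Golden--Thompson inequality of Randrianantoanina \cite{Ran}, Panja, Ricard and Saha \cite{PRS} reached the classical constant $\sqrt2$ and removed self-adjointness. Weighted versions have since been given by Panja and Saha \cite{PS}.

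We first recall the main result of \cite{PRS}, leaving the definitions to Section~\ref{sec:prelim}. Let $(x_n)_{n\ge0}$ be a martingale in a tracial von Neumann algebra $(\CM,\tau)$, with $x_0=0$ and differences $d_k$. Its column and row variances are
\[
c_n=\Big\|\sum_{k=1}^nE_{k-1}(d_k^*d_k)\Big\|,\qquad r_n=\Big\|\sum_{k=1}^nE_{k-1}(d_kd_k^*)\Big\|.
\]
Put $L(t)=\ln\ln\max\{t,e^e\}$, $s_n^2=\max\{c_n,r_n\}$ and $u_n=L(s_n^2)^{1/2}$. Kolmogorov's condition reads
\begin{equation}\label{K}\tag{K}
s_n\to\infty\qquad\text{and}\qquad\|d_n\|=o(s_n/u_n).
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{PRS}}]\label{thm:PRS}
If \eqref{K} holds, then $\displaystyle\limsup_{n\to\infty}\frac{x_n}{s_nu_n}\auleq\sqrt2$.
\end{thm}

Classical martingales show that this is optimal when $c_n=r_n$. For a non-self-adjoint martingale the two variances can be very different, and the $2\times2$ dilation used in \cite{PRS} retains only the larger one. We ask how the LIL really depends on the pair $(c_n,r_n)$.

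Let $\Lambda(c,r)=(c-r)/(\ln c-\ln r)$, with $\Lambda(c,c)=c$, be the logarithmic mean of $c,r>0$. Define
\begin{equation}\label{eq:kappa}
\kappa(c,r)=\sup_{0<p<\min\{c/r,\,r/c\}}\frac{\big(\sqrt{c-pr}+\sqrt{r-pc}\big)^2}{(1+p)\ln(1/p)},
\end{equation}
and let $\hk$ be the infimum of the functions $(A\sqrt c+B\sqrt r)^2$, $A,B\ge0$, that dominate $\kappa$. Thus $\hk^{1/2}$ is the least concave majorant of $\kappa^{1/2}$ in the variables $(\sqrt c,\sqrt r)$. We will see that
\[
\Lambda\le\kappa\le\hk\le2\Lambda,
\]
and that $\hk(c,r)=\kappa(c,r)$ if $c=r$, or if $\max\{c/r,r/c\}$ is at least an absolute constant $q_0$. The following is our main theorem.

\begin{thm}\label{thm:main}
If \eqref{K} holds, then
\[
\limsup_{n\to\infty}\frac{x_n}{\hk(c_n,r_n)^{1/2}\,u_n}\auleq1 .
\]
In particular,
\[
\limsup_{n\to\infty}\frac{x_n}{\Lambda(c_n,r_n)^{1/2}\,u_n}\auleq\sqrt2,
\]
and here $\sqrt2$ can be replaced by $1$ if $|\ln(c_n/r_n)|\to\infty$.
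\end{thm}

This contains Theorem~\ref{thm:PRS}. It lowers the constant whenever $c_n/r_n$ stays away from $1$, and it lowers the order of growth when $c_n/r_n$ tends to $0$ or $\infty$. When the ratio moves fast enough, the best constant takes discrete values.

\begin{thm}\label{thm:stair}
Assume \eqref{K}, and let $\psi:(0,\infty)\to(0,1]$ be a non-increasing function such that $\min\{c_n,r_n\}\le\psi(s_n^2)s_n^2$ for large $n$. Then, for every integer $m\ge0$,
\[
\int_1^\infty\psi(t)^{m+1}\frac{dt}t<\infty\qquad\Longrightarrow\qquad\limsup_{n\to\infty}\frac{x_n}{s_n}\auleq\sqrt m .
\]
\end{thm}

To state the lower bounds, say that a sequence \emph{reaches} $K$ if it is not a.u.\ bounded by any smaller constant. Call $\psi:(0,\infty)\to(0,1]$ \emph{regular} if it is non-increasing, tends to $0$, and $\sqrt t\,\psi(t)$ is non-decreasing.

\begin{thm}\label{thm:opt}
Let $q>0$ and let $\psi$ be regular. Each of the following holds for some martingale satisfying \eqref{K}.
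\begin{enumerate}
\item $c_n=qr_n$ for all $n$, and $x_n/(\kappa(c_n,r_n)^{1/2}u_n)$ reaches $1$.
\item Provided $\ln(1/\psi(t))=o(L(t))$: $r_n\le\psi(c_n)c_n$, and $x_n/(\Lambda(c_n,\psi(c_n)c_n)^{1/2}u_n)$ reaches $1$.
\item Provided $m\ge1$ is an integer and $\int_1^\infty\psi(t)^m\,dt/t=\infty$: $r_n\le\psi(c_n)c_n$, and $x_n/s_n$ reaches $\sqrt m$.
\item $x_n/(\kappa(c_n,r_n)^{1/2}u_n)$ reaches a constant larger than $1$.
\end{enumerate}
\end{thm}

So Theorem~\ref{thm:main} is optimal for every fixed ratio $q\ge q_0$, and for ratios that tend to infinity more slowly than any power of $\ln s_n$. The test in Theorem~\ref{thm:stair} is exact for regular $\psi$. For example, if $\psi(t)=(\ln t)^{-\gamma}$ for large $t$, the best a.u.\ bound for $x_n/s_n$ is $\sqrt{\lfloor1/\gamma\rfloor}$.

For fixed ratios $1<q<q_0$ we do not determine the best constant. It lies between those given by $\kappa$ and $\hk$. By (1), $\hk$ is the smallest valid homogeneous normalization whose square root is concave in $(\sqrt c,\sqrt r)$. By (4), the natural guess that $\kappa$ always works is false. A numerical evaluation, not used below, indicates that $q_0\approx47$ and $\hk^{1/2}\le1.02\,\kappa^{1/2}$. The gap closes if the norms in $c_n$ and $r_n$ are taken term by term: then $\kappa$ is the exact answer for every fixed ratio (Theorem~\ref{thm:step}).

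We do not use a Golden--Thompson inequality. Instead we test $x_n$ against a positive $2\times2$ operator matrix and apply the chain rule for entropy along the filtration, in the spirit of Marton \cite{Mar}. The entropy of this matrix exceeds that of its diagonal by a bounded amount. This forces the martingale of its off-diagonal entry to split into a column part and a row part, up to a negligible error.

Section~\ref{sec:prelim} contains a maximal estimate, the properties of $\kappa$ and the entropy tools. Theorems~\ref{thm:main} and~\ref{thm:stair} are proved in Section~\ref{sec:main}. Section~\ref{sec:step} treats termwise variances, and Section~\ref{sec:opt} proves Theorem~\ref{thm:opt}.

\section{Preliminaries}\label{sec:prelim}

We fix a von Neumann algebra $\CM$ with a faithful normal tracial state $\tau$, and an increasing sequence $(\CM_k)_{k\ge0}$ of von Neumann subalgebras with trace preserving conditional expectations $E_k$. A martingale is a sequence $x_k\in\CM_k$ with $E_{k-1}x_k=x_{k-1}$. We allow $\CM_0\ne\mathbb C$, which makes no difference since one can insert a zero first step. We write $\langle y,z\rangle=\tau(y^*z)$, and $\tau(y>\gamma)=\tau(1_{(\gamma,\infty)}(y))$ for self-adjoint $y$. The algebra $M_2(\CM)$ carries the trace $\Tr$ with $\Tr(1)=2$ and the corresponding inner product.

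\begin{defn}
We write $\limsup_ny_n\auleq K$, and call $(y_n)$ a.u.\ bounded by $K$, if for each $\epsilon>0$ some projection $P\in\CM$ satisfies $\tau(1-P)<\epsilon$ and $\limsup_n\|y_nP\|\le K+\epsilon$.

A finite martingale $(x_k)_{k=0}^n$ is \emph{of type} $(c,r,M)$, where $c,r,M>0$, if $x_0=0$ and
\[
\sum_kE_{k-1}(d_k^*d_k)\le c,\qquad\sum_kE_{k-1}(d_kd_k^*)\le r,\qquad\max_k\|d_k\|\le M.
\]
\end{defn}

For such a martingale, $\|x_n\|_2^2\le\min\{c,r\}$. Taking adjoints exchanges $c$ and $r$ and preserves the distribution of $|x_n|$.

We use two known inequalities. By Cuculescu's theorem \cite{Cuc}, for $0\le h\in\CM$ and $\gamma>0$ there is a projection $P$ with $PE_k(h)P\le\gamma$ for all $k$ and $\tau(1-P)\le\tau(h)/\gamma$. By the Burkholder inequality of Junge and Xu \cite{JX}, with an absolute constant $C$,
\begin{equation}\label{eq:JX}
\|x_n\|_4^4\le C\Big(\Big\|\sum_kE_{k-1}(d_k^*d_k)\Big\|_2^2+\Big\|\sum_kE_{k-1}(d_kd_k^*)\Big\|_2^2+\sum_k\|d_k\|_4^4\Big).
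\end{equation}

\begin{lem}\label{lem:max}
Let $(x_k)_{k=0}^n$ be of type $(c,r,M)$ with $M^2\le\max\{c,r\}$, and let $\gamma,\gamma_1,\gamma_2>0$. Suppose that $\tau(|x_n|^2>\gamma_1)\le\epsilon$ and $\tau(|x_n|^2>\gamma_2)\le\epsilon^2$. Then there is a projection $P$ with
\[
\max_{k\le n}\|x_kP\|^2\le\gamma_1+\gamma,\qquad\tau(1-P)\le\epsilon\,(\gamma_2+C\sqrt{cr})/\gamma,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Each of the three terms in \eqref{eq:JX} is at most $\max\{c,r\}\|x_n\|_2^2\le cr$. So $h=(|x_n|^2-\gamma_1)_+$ satisfies
\[
\tau(h)\le\gamma_2\epsilon+\|x_n\|_4^2\,\tau(|x_n|^2>\gamma_2)^{1/2}\le\epsilon(\gamma_2+C\sqrt{cr}).
\]
Since $x_k^*x_k\le E_k(|x_n|^2)\le\gamma_1+E_k(h)$, Cuculescu's projection for $h$ works.
\end{proof}

We turn to the function $\kappa$. It can be written as
\begin{equation}\label{eq:kappa2}
\kappa(c,r)=\sup\big\{\Lambda(\lambda,\mu)(\xi+\zeta)^2:\ \lambda,\mu>0,\ \xi,\zeta\in\R,\ \lambda\xi^2+\mu\zeta^2=c,\ \mu\xi^2+\lambda\zeta^2=r\big\}.
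\end{equation}
Indeed, by scaling and symmetry we may take $\lambda=1$ and $\mu=p\le1$. For $p<1$, solving for $\xi^2$ and $\zeta^2$ gives \eqref{eq:kappa}. The value $p=1$ occurs only when $c=r$, and then both formulas give $2c$. Call a pair $\alpha,\beta>0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac1{\alpha\lambda+\beta\mu}+\frac1{\alpha\mu+\beta\lambda}\le\frac1{\Lambda(\lambda,\mu)}\qquad\text{for all }\lambda,\mu>0.
\end{equation}

\begin{lem}\label{lem:kappa}
The following hold.
\begin{enumerate}
\item $\sqrt{cr}\le\Lambda\le\kappa\le\hk\le2\Lambda$, and $\kappa/\Lambda\to1$ as $|\ln(c/r)|\to\infty$.
\item $\kappa(c,r)$ is the minimum of $\alpha c+\beta r$ over admissible pairs. In particular $\kappa$, like $\hk$, is continuous and non-decreasing in each variable.
\item There is $q_0$ such that $\hk(c,r)=\kappa(c,r)$ whenever $\max\{c/r,r/c\}\ge q_0$.
\item $\kappa^{1/2}$ is not a concave function of $(\sqrt c,\sqrt r)$.
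\end{enumerate}
\end{lem}

\begin{proof}
\emph{(1):} The function $\Lambda(c,r)=\int_0^1c^tr^{1-t}dt$ is homogeneous, concave and at least $\sqrt{cr}$. Taking $\zeta=0$ in \eqref{eq:kappa2} gives $\Lambda\le\kappa$. Under the constraints in \eqref{eq:kappa2},
\[
\Lambda(\lambda,\mu)(\xi+\zeta)^2\le2\Lambda(\lambda\xi^2,\mu\xi^2)+2\Lambda(\mu\zeta^2,\lambda\zeta^2)\le2\Lambda(c,r).
\]
Moreover $\Lambda(c,r)^{1/2}$ is concave in $(\sqrt c,\sqrt r)$, being the geometric mean of $\Lambda(\sqrt c,\sqrt r)$ and $(\sqrt c+\sqrt r)/2$. Hence $\hk\le2\Lambda$. The limit follows from $\kappa(c,r)\le(\sqrt c+\sqrt r)^2/|\ln(c/r)|$.

\emph{(2):} In \eqref{eq:kappa2} we have $\alpha c+\beta r=\xi^2(\alpha\lambda+\beta\mu)+\zeta^2(\alpha\mu+\beta\lambda)$. So the Cauchy--Schwarz inequality gives $\kappa\le\alpha c+\beta r$ for admissible pairs.

For the converse, put $T=\tanh s$ and $U=2s/\sinh2s$ for $s>0$. Take $(\lambda,\mu)=(1+T,1-T)$, so that $\Lambda(\lambda,\mu)=T/s$, and write $(\alpha,\beta)=\gamma(1-\theta,1+\theta)$. Then \eqref{eq:adm} becomes
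\begin{equation}\label{eq:adm2}
s\coth s-\theta^2s\tanh s\ge1/\gamma\qquad\text{for all }s>0.
\end{equation}
The derivative of the left side is $T(1+U)(\vartheta(s)^2-\theta^2)$, where
\[
\vartheta(s)=\frac1T\Big(\frac{1-U}{1+U}\Big)^{1/2}.
\]
The function $\vartheta$ increases from $1/\sqrt3$ to $1$. Indeed, with $y=2s$, its derivative has the sign of
\[
y\sinh y\cosh y+y^2-2\sinh^2y=\sum_{k\ge3}\frac{(k-2)(2y)^{2k}}{2\,(2k)!}.
\]
Hence, for given $s$ and $\theta=\vartheta(s)$, the left side of \eqref{eq:adm2} is minimal at $s$. Choosing $1/\gamma$ to be this minimum gives an admissible pair with equality in \eqref{eq:adm} at $(1+T,1-T)$. The Cauchy--Schwarz inequality above is an equality for $(\xi,\zeta)=(1+\theta T,1-\theta T)$. The corresponding $c,r$ satisfy
\[
\frac{c-r}{c+r}=\chi(s):=T\sqrt{1-U^2}.
\]
As $\chi$ increases from $0$ to $1$, this proves (2) for $c>r$, and by symmetry for $c<r$. For $c=r$ use $\theta=1/\sqrt3$ and $\gamma=1$, which satisfy \eqref{eq:adm2}.

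\emph{(3):} Let $g(y)=\kappa(y^2,1)^{1/2}$. For $y>1$, the equation $\chi(s)=(y^2-1)/(y^2+1)$ defines $s$ as a smooth increasing function of $y$. With the minimizing pair found above, $g^2=\alpha y^2+\beta$ and $gg'=\alpha y$. Hence
\begin{equation}\label{eq:gg}
\frac g{g'}-y=\frac\beta{\alpha y}=\frac{1+\vartheta}{1-\vartheta}\Big(\frac{1-\chi}{1+\chi}\Big)^{1/2}.
\end{equation}
For large $s$, both $\vartheta$ and $\chi$ are convergent power series in $e^{-2s}$ and $se^{-2s}$. So the expansions
\[
1-\vartheta=(4s-2)e^{-2s}+O(s^2e^{-4s}),\qquad1-\chi=2e^{-2s}+O(s^2e^{-4s})
\]
may be differentiated, and the logarithmic derivative of \eqref{eq:gg} in $s$ tends to $1$. Since $(g/g'-y)'=-gg''/g'^2$, the function $g$ is concave on some interval $[y_1,\infty)$.

By (1) and (2), $g$ is non-decreasing, unbounded and $o(y)$. Therefore the slope of its tangent at $y$ tends to $0$, and the value of this tangent at the origin tends to $\infty$. For large $y$ the tangent thus lies above $g$ on $(0,y_1]$ as well as on $[y_1,\infty)$. This means that $\hk(y^2,1)=\kappa(y^2,1)$.

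\emph{(4):} We have $g(1)=\sqrt2$ and $g(y)^2\le(1-1/\sqrt3)y^2+1+1/\sqrt3$. If $g$ were concave, its right derivative at $1$ would be below $0.3$, and so $g(20)<8$. But $g(20)^2\ge\Lambda(400,1)>64$.
\end{proof}

Next we describe the entropy tools, which we use both in $\CM$ and in $M_2(\CM)$. Let $\sL_a$ and $\sR_a$ denote left and right multiplication on $L_2$. For positive invertible $a,a'$ and $0<t<1$, put $\Ent(a)=\tau(a\ln a)$ and
\begin{gather*}
J_t(a,a')=(1-t)\sL_a+t\sR_{a'},\qquad Q_t(a,a';h)=\langle h,J_t(a,a')^{-1}h\rangle,\\
\Gamma(a;h)=\int_0^1Q_t(a,a;h)\,dt=\langle h,\Lambda(\sL_a,\sR_a)^{-1}h\rangle .
\end{gather*}
If $h=h^*$, then $\tau(hf(a)hg(a))$ is symmetric in $f,g$. So, for continuous $\phi$,
\begin{equation}\label{eq:sym}
\langle h,\phi(\sL_a,\sR_a)h\rangle=\langle h,\phi(\sR_a,\sL_a)h\rangle .
\end{equation}

Let $(a_k)$ be a martingale of positive invertible operators. Write $\dot a_k=a_k-a_{k-1}$ and $a_{k,v}=a_{k-1}+v\dot a_k$. Let $\pi_k$ be the joint spectral measure of $(\sL_{a_{k-1}},\sR_{a_k})$ in the vector $1$, as in Nussbaum and Szko\l a \cite{NS}. For bounded Borel $f,g$ it satisfies
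\begin{equation}\label{eq:pi}
\int f(\lambda)g(\mu)\,d\pi_k=\tau(f(a_{k-1})g(a_k)),\qquad\text{and hence}\qquad\int f(\lambda)(\mu-\lambda)\,d\pi_k=0 .
\end{equation}
Finally, let
\begin{equation}\label{eq:H}
H(q)=q\ln q-q+1=(q-1)^2\int_0^1\frac{1-t}{1-t+tq}\,dt .
\end{equation}
The following representations of relative entropy are well known; see \cite{LR}.

\begin{lem}\label{lem:ent}
The increment $\Ent(a_k)-\Ent(a_{k-1})$ equals each of
\[
\int\lambda H(\mu/\lambda)\,d\pi_k,\qquad\int_0^1(1-t)Q_t(a_{k-1},a_k;\dot a_k)\,dt,\qquad\int_0^1(1-v)\Gamma(a_{k,v};\dot a_k)\,dv .
\]
\end{lem}

\begin{proof}
The first formula follows from \eqref{eq:pi}. The second follows from the first and \eqref{eq:H}, because $\dot a_k=(\sR_{a_k}-\sL_{a_{k-1}})1$. The third is Taylor's formula for $v\mapsto\Ent(a_{k,v})$. Its first derivative at $0$ is $\tau(\dot a_k(1+\ln a_{k-1}))=0$, and its second derivative is
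\[
\int_0^\infty\tau\big(\dot a_k(a_{k,v}+\gamma)^{-1}\dot a_k(a_{k,v}+\gamma)^{-1}\big)\,d\gamma=\Gamma(a_{k,v};\dot a_k).\qedhere
\]
\end{proof}

We always write a self-adjoint $\rho\in M_2(\CM)$ as $\left(\begin{smallmatrix}a&w\\w^*&b\end{smallmatrix}\right)$. Primes, dots and indices on $\rho$ pass to its entries. The next lemma produces the splitting into a row part and a column part. Its proof completes a square, as in the stability results of Carlen and Vershynina \cite{CV} for the data processing inequality.

\begin{lem}\label{lem:split}
Let $\rho,\rho'\in M_2(\CM)$ be positive and invertible, let $\dot\rho$ be self-adjoint, and let $0<t<1$. Put $y_t=J_t(b,b')^{-1}\dot b$, $z_t=J_t(a,a')^{-1}\dot a$ and
\[
D_t=Q_t(\rho,\rho';\dot\rho)-Q_t(a,a';\dot a)-Q_t(b,b';\dot b).
\]
Then $D_t\ge0$ and $\dot w=(1-t)wy_t+tz_tw'+R_t$, where for all $d\in\CM$
\[
|\langle R_t,d\rangle|^2\le D_t\big((1-t)\tau(add^*)+t\,\tau(b'd^*d)\big).
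\]
Moreover, for all $y,z\in L_2(\CM)$,
\[
|\langle wy,d\rangle|^2\le\|b^{1/2}y\|_2^2\,\tau(add^*),\qquad|\langle zw',d\rangle|^2\le\|za'^{1/2}\|_2^2\,\tau(b'd^*d).
\]
\end{lem}

\begin{proof}
Let $J=J_t(\rho,\rho')$ and $Y=\diag(z_t,y_t)$. The matrix $W=\dot\rho-JY$ has zero diagonal, and its upper right entry is $R_t$. Thus $\langle Y,JY\rangle=\langle Y,\dot\rho\rangle$, and
\[
\langle W,J^{-1}W\rangle=\langle\dot\rho,J^{-1}\dot\rho\rangle-\langle Y,\dot\rho\rangle=D_t .
\]
The first estimate is the Cauchy--Schwarz inequality $|\langle W,V\rangle|^2\le D_t\langle V,JV\rangle$ for $V=\left(\begin{smallmatrix}0&d\\0&0\end{smallmatrix}\right)$.

Positivity of $\rho$ and $\rho'$ gives $w^*a^{-1}w\le b$ and $w'b'^{-1}w'^*\le a'$. The other two estimates follow on writing $\langle wy,d\rangle=\langle a^{-1/2}wy,a^{1/2}d\rangle$ and $\langle zw',d\rangle=\langle zw'b'^{-1/2},db'^{1/2}\rangle$.
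\end{proof}

\section{LIL for Martingales}\label{sec:main}

Theorem~\ref{thm:main} will be deduced from the following tail bound.

\begin{thm}\label{thm:tail}
For every $\eta>0$ there is $K$ with the following property. If $(x_k)_{k=0}^n$ is of type $(c,r,M)$, $\ell\ge K$ and $KM^2\ell\le\max\{c,r\}$, then
\[
\tau\big(|x_n|^2>(1+\eta)\,\hk(c,r)\,\ell\big)\le e^{-\ell}.
\]
\end{thm}

In the same range, the exponential inequality of \cite{PRS} and, for random matrices, the rectangular Freedman inequality \cite{Tropp} give $2\max\{c,r\}$ in place of $\hk(c,r)$.

Fix a martingale $(x_k)_{k=0}^n$ of type $(c,r,M)$ and $\ell>0$. A \emph{test matrix} is a positive invertible $\rho\in M_2(\CM_n)$ with $\tau(a)=\tau(b)=1$ and $a,b\le e^\ell$. We set $\rho_k=E_k\rho$, entrywise. Then
\[
\langle w,x_n\rangle=\sum_k\langle\dot w_k,d_k\rangle .
\]
We also put $c_*=(\sqrt c+M\sqrt{2\ell})^2$ and $r_*=(\sqrt r+M\sqrt{2\ell})^2$.

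\begin{lem}\label{lem:test}
If $|\langle w,x_n\rangle|\le\gamma$ for all test matrices, then $\tau(|x_n|>\gamma)\le e^{-\ell}$. Every test matrix has the following properties.
\begin{enumerate}
\item $\Ent(a_n)-\Ent(a_0)\le\ell$ and $\Ent(b_n)-\Ent(b_0)\le\ell$.
\item $0\le\Ent(\rho_k)-\Ent(a_k)-\Ent(b_k)\le2\ln2$ for all $k$.
\item $\sum_k\tau(b_{k-1}d_k^*d_k)\le c$ and $\sum_k\tau(a_{k-1}d_kd_k^*)\le r$.
\item $\sum_k\tau(b_kd_k^*d_k)\le c_*$ and $\sum_k\tau(a_kd_kd_k^*)\le r_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $P=1_{(\gamma,\infty)}(|x_n|)$ has trace larger than $e^{-\ell}$. Let $x_n=v|x_n|$ be the polar decomposition. For small $\epsilon>0$,
\[
\rho=\frac{1-\epsilon}{\tau(P)}\begin{pmatrix}vPv^*&vP\\Pv^*&P\end{pmatrix}+\epsilon1
\]
is a test matrix with $\langle w,x_n\rangle>\gamma$. This proves the first assertion.

Property (1) follows from $a,b\le e^\ell$ and Jensen's inequality. For (2), note that $\sigma=\diag(a_k,b_k)$ is the average of $\rho_k$ and its conjugate by $\diag(1,-1)$. Convexity gives $\Ent(\sigma)\le\Ent(\rho_k)$. Also $\rho_k\le2\sigma$, and the logarithm is operator monotone, so
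\[
\Ent(\rho_k)\le\Tr(\rho_k\ln(2\sigma))=2\ln2+\Ent(\sigma).
\]
For (3), we have $Z_0:=\sum_k\tau(b_{k-1}|d_k|^2)=\tau\big(b\sum_kE_{k-1}|d_k|^2\big)\le c$.

For (4), let $Z=\sum_k\tau(b_k|d_k|^2)$, so that $Z-Z_0=\sum_k\langle\dot b_k,|d_k|^2\rangle$. For each $t$, the Cauchy--Schwarz inequality gives
\[
(Z-Z_0)^2\le M^2\big((1-t)Z_0+tZ\big)\sum_kQ_t(b_{k-1},b_k;\dot b_k).
\]
We may assume $Z>Z_0$. Integrating against $2(1-t)\,dt$ and using Lemma~\ref{lem:ent}, we get $(Z-Z_0)^2\le2\ell M^2Z$. Hence $\sqrt Z-\sqrt{Z_0}\le M\sqrt{2\ell}$. The row estimates are proved in the same way.
\end{proof}

We begin with the case in which $r$ is much smaller than $c$.

\begin{prop}\label{prop:unbal}
For every $\eta>0$ there is $K>1$ with the following property. If $(x_k)_{k=0}^n$ is of type $(c,r,M)$, $m\ge0$ is an integer, $0<\ell\le(m+1)\ln\frac c{Kr}$ and $KM^2\ell\le c$, then
\[
\tau\big(|x_n|^2>(m+\eta(m+1))\,c\big)\le e^{-\ell}.
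\]
\end{prop}

\begin{proof}
We may assume $c=1$. Let $0<\theta\le1/3$, to be chosen in terms of $\eta$, and put $K=\theta^{-5}e^{1/\theta^2}$ and $\Omega=1/(Kr)$. Then $\Omega>1$, $\ell\le(m+1)\ln\Omega$ and $c_*\le(1+\theta)^2$.

Fix a test matrix. Apply Lemma~\ref{lem:split} to $(\rho_{k-1},\rho_k,\dot\rho_k)$, and let $\mathcal D(t)$ be the sum over $k$ of the quantities $D_t$. By Lemmas~\ref{lem:ent} and~\ref{lem:test}(2), $\int_0^1(1-t)\mathcal D(t)\,dt\le2\ln2$. The interval $[r/\theta^2,\theta^3/\Omega]$ has measure $\theta^{-2}$ for $dt/t$. So we can fix $t$ with
\[
r\le\theta^2t,\qquad t\le\theta^3/\Omega,\qquad t\,\mathcal D(t)\le2\theta^2 .
\]
Let $y_k,z_k$ be the elements $y_t,z_t$ at step $k$, and put
\[
\Sigma_r=\sum_k\|(1-t)b_{k-1}^{1/2}y_k\|_2^2,\qquad\Sigma_c=\sum_k\|tz_ka_k^{1/2}\|_2^2 .
\]
Lemmas~\ref{lem:split} and~\ref{lem:test} give
\begin{equation}\label{eq:three}
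|\langle w,x_n\rangle|\le\sqrt{c_*\Sigma_c}+\sqrt{r\Sigma_r}+\sqrt{\mathcal D(t)(r+tc_*)}\le(1+\theta)\sqrt{\Sigma_c}+\sqrt{r\Sigma_r}+2\theta .
\end{equation}

By \eqref{eq:H}, $H(q)/(q-1)^2$ is decreasing, and $H$ increases on $[1,\infty)$. For $\Theta\ge e^2$ we have $H(\Theta)\ge\frac12\Theta\ln\Theta$. Therefore
\begin{equation}\label{eq:HH}
\min\{(q-1)^2,\Theta^2\}\le\frac{2\Theta}{\ln\Theta}H(q)\qquad(q>0,\ \Theta\ge e^2).
\end{equation}
Below, $q=\mu/\lambda$, and $\pi_k^a,\pi_k^b$ are the measures \eqref{eq:pi} for $(a_k)$ and $(b_k)$.

\emph{The row term.} Since $\frac{(1-t)|q-1|}{1-t+tq}\le\min\{|q-1|,1/t\}$, inequality \eqref{eq:HH} and Lemma~\ref{lem:ent} give
\[
\Sigma_r=\sum_k\int\lambda\,\frac{(1-t)^2(q-1)^2}{(1-t+tq)^2}\,d\pi_k^b\le\frac{2\ell}{t\ln(1/t)}\le\frac{2(m+1)}t .
\]
Thus $r\Sigma_r\le2\theta^2(m+1)$.

\emph{The column term.} Here
\[
\Sigma_c=\sum_k\int\mu\,\frac{t^2(q-1)^2}{(1-t+tq)^2}\,d\pi_k^a .
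\]
Put $\Theta=\theta/t$, so that $\Theta\ge\Omega/\theta^2\ge9$. On $\{q\le\Theta\}$ the integrand is at most $2t^2\Theta\lambda(q-1)^2\le4\theta^2\lambda H(q)/\ln\Theta$. So this region contributes at most $4\theta^2(m+1)$.

On $\{q>\Theta\}$ the integrand is at most $\mu$, and we count crossings of the levels $\beta_j=\theta(\theta\Theta)^j$, $j\in\mathbb Z$. If $\mu>\Theta\lambda$, the least $\beta_j\ge\lambda$ is smaller than $\theta\mu$. Hence
\[
(1-\theta)\,\mu\,1_{q>\Theta}\le\sum_j1_{\lambda\le\beta_j}(\mu-\beta_j)_+ .
\]
For every $\beta>0$ we have $1_{\lambda\le\beta}(\mu-\beta)_+\le(\mu-\beta)_+-(\lambda-\beta)_+-1_{\lambda>\beta}(\mu-\lambda)$. By \eqref{eq:pi}, and since $\tau(a_n)=\tau(a_0)=1$,
\[
\sum_k\int1_{\lambda\le\beta}(\mu-\beta)_+\,d\pi_k^a\le\tau((a_n-\beta)_+)-\tau((a_0-\beta)_+)\le\min\{1,\beta\}.
\]
The left side vanishes for $\beta\ge e^\ell$, and $\beta_{m+1}\ge(\theta^2\Theta)^{m+1}\ge\Omega^{m+1}\ge e^\ell$. Also $\sum_{j\le0}\beta_j\le2\theta$. Summing over $j$, we conclude that
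\[
\Sigma_c\le\frac{m+2\theta}{1-\theta}+4\theta^2(m+1).
\]

Inserting both bounds in \eqref{eq:three} gives $|\langle w,x_n\rangle|^2\le m+C\theta(m+1)$, with an absolute constant $C$. Choose $\theta\le\eta/C$ and apply Lemma~\ref{lem:test}.
\end{proof}

When $c$ and $r$ are comparable, we average the splitting over $t$ with a signed weight.

\begin{lem}\label{lem:nu}
Suppose that $\kappa(c,r)^{1/2}\le A_0\sqrt c+B_0\sqrt r$ for all $c,r>0$, and let $A>A_0$, $B>B_0$. There is a bounded real function $\nu$ on $(0,1)$ with $\int\nu=1$ such that
\[
F(\lambda,\mu)=\int_0^1\frac{(1-t)\lambda}{(1-t)\lambda+t\mu}\,\nu(t)\,dt
\]
satisfies the following for all $\lambda,\mu>0$. With $f_1=F(\lambda,\mu)$ and $f_2=F(\mu,\lambda)$,
\begin{equation}\label{eq:F}
\Lambda(\lambda,\mu)\Big(\frac{f_1^2}\lambda+\frac{f_2^2}\mu\Big)<B^2,\qquad\Lambda(\lambda,\mu)\Big(\frac{(1-f_1)^2}\mu+\frac{(1-f_2)^2}\lambda\Big)<A^2 .
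\end{equation}
\end{lem}

\begin{proof}
By homogeneity we may take $\mu=1-\lambda$. By \eqref{eq:kappa2}, for all real $\xi,\zeta$,
\[
\Lambda(\lambda,\mu)^{1/2}|\xi+\zeta|\le A_0(\mu\xi^2+\lambda\zeta^2)^{1/2}+B_0(\lambda\xi^2+\mu\zeta^2)^{1/2}.
\]
By the Hahn--Banach theorem, a linear form dominated by a sum of two seminorms is a sum of two forms, each dominated by one of them. So for each $\lambda\in(0,1)$ there are real numbers $f_1,f_2$ satisfying \eqref{eq:F}.

Substitute $f_1=\lambda+\lambda\mu h_1$ and $f_2=\mu+\lambda\mu h_2$. The left sides of \eqref{eq:F} become
\[
\Lambda(\lambda,\mu)\big(\lambda(1+\mu h_1)^2+\mu(1+\lambda h_2)^2\big),\qquad\Lambda(\lambda,\mu)\big(\mu(1-\lambda h_1)^2+\lambda(1-\mu h_2)^2\big).
\]
These functions are continuous on $[0,1]\times\R^2$, convex in $(h_1,h_2)$, and zero for $\lambda\in\{0,1\}$. A partition of unity therefore gives continuous $h_1,h_2$ on $[0,1]$ for which both strict inequalities hold everywhere. The two functions are also invariant under $(\lambda,h_1,h_2)\mapsto(1-\lambda,h_2,h_1)$. Put $h(\lambda)=\frac12(h_1(\lambda)+h_2(1-\lambda))$. By convexity, the pair $(h(\lambda),h(1-\lambda))$ satisfies both inequalities. By compactness, this remains true for every function uniformly close enough to $h$.

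If $\int\nu=1$, then $F(\lambda,\mu)=\lambda+\lambda\mu h_\nu(\lambda)$, where
\[
h_\nu(\lambda)=\int_0^1\frac{2(1-2t)}{1+(1-2t)(2\lambda-1)}\,\nu(t)\,dt .
\]
As $\nu$ runs over $C_c(0,1)$, the pairs $(h_\nu,\int\nu)$ are dense in $C[0,1]\oplus\R$. Indeed, if a measure $\omega$ and a number $\gamma$ annihilate them, then
\[
\gamma+\int\frac{2\theta\,d\omega(\lambda)}{1+\theta(2\lambda-1)}=0\qquad(|\theta|<1).
\]
Expanding in $\theta$ shows that $\gamma$ and all moments of $\omega$ vanish. It remains to approximate $(h,1)$ and divide $\nu$ by its integral.
\end{proof}

\begin{prop}\label{prop:bal}
Let $A,B,\nu$ be as in Lemma~\ref{lem:nu}. For every martingale of type $(c,r,M)$ and every $\ell>0$,
\[
\tau\Big(|x_n|>(A\sqrt{c_*}+B\sqrt{r_*})\sqrt\ell+2\|\nu\|_2\sqrt{c_*+r_*}\Big)\le e^{-\ell}.
\]
\end{prop}

\begin{proof}
Fix a test matrix. For $k\le n$ and $0\le v\le1$, apply Lemma~\ref{lem:split} to $(\rho_{k,v},\rho_{k,v},\dot\rho_k)$ and integrate against $\nu(t)\,dt$. This gives
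\[
\dot w_k=w_{k,v}\,y+z\,w_{k,v}+\int R_t\,\nu(t)\,dt,\qquad y=\int(1-t)y_t\,\nu(t)\,dt,\quad z=\int tz_t\,\nu(t)\,dt .
\]
The vector $b_{k,v}^{1/2}y$ is obtained by applying the function $\lambda^{-1/2}F(\lambda,\mu)$ of $(\sL_{b_{k,v}},\sR_{b_{k,v}})$ to $\dot b_k$. Similarly, $za_{k,v}^{1/2}$ is obtained by applying the function $\mu^{-1/2}(1-F(\lambda,\mu))$ of $(\sL_{a_{k,v}},\sR_{a_{k,v}})$ to $\dot a_k$. Since $\dot a_k$ and $\dot b_k$ are self-adjoint, \eqref{eq:sym} and \eqref{eq:F} yield
\[
\|b_{k,v}^{1/2}y\|_2^2\le\tfrac12B^2\,\Gamma(b_{k,v};\dot b_k),\qquad\|za_{k,v}^{1/2}\|_2^2\le\tfrac12A^2\,\Gamma(a_{k,v};\dot a_k).
\]
Write $V_c=\tau(b_{k,v}d_k^*d_k)$ and $V_r=\tau(a_{k,v}d_kd_k^*)$. Then
\begin{align*}
|\langle\dot w_k,d_k\rangle|\le{}&A\big(\tfrac12\Gamma(a_{k,v};\dot a_k)V_c\big)^{1/2}+B\big(\tfrac12\Gamma(b_{k,v};\dot b_k)V_r\big)^{1/2}\\
&+\|\nu\|_2\Big((V_c+V_r)\int_0^1D_t\,dt\Big)^{1/2}.
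\end{align*}
Integrate against the probability measure $2(1-v)\,dv$ and sum over $k$. By Lemmas~\ref{lem:ent} and~\ref{lem:test}, each $\Gamma$ term has total at most $2\ell$, and $\int D_t\,dt$ has total at most $4\ln2$. The totals of $V_c$ and $V_r$ are at most $c_*$ and $r_*$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:test} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We may assume $c\ge r$ and $\ell\ge1$. Put $\omega=\ln(c/r)$, and let $K_1$ be the constant of Proposition~\ref{prop:unbal} for $\eta/4$. Suppose first that $\omega>\ln K_1$. We claim that, if $K\ge K_1$,
\begin{equation}\label{eq:claim}
\tau\Big(|x_n|^2>\frac{(1+\eta/2)\,c\,\ell}{\omega-\ln K_1}\Big)\le e^{-\ell}.
\end{equation}
If $\ell>\omega$, this follows from Proposition~\ref{prop:unbal} with $m=\lfloor\ell/(\omega-\ln K_1)\rfloor\ge1$. If $\ell\le\omega$, Chebyshev's inequality gives $\tau(|x_n|^2>re^\ell)\le e^{-\ell}$, and $re^\ell\le c\ell/\omega$ because $e^\ell/\ell\le e^\omega/\omega$.

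We have $\hk\ge\Lambda$, and $\Lambda(c,r)\sim c/\omega$ as $\omega\to\infty$. So \eqref{eq:claim} proves the theorem for $\omega$ larger than some $\omega_0(\eta)$.

On the compact range $0\le\omega\le\omega_0$, finitely many pairs $(A,B)$ from Lemma~\ref{lem:nu} suffice to have $(A\sqrt c+B\sqrt r)^2<(1+\eta/2)\hk(c,r)$ for one of them. As $K\to\infty$, the ratios $c_*/c$ and $r_*/r$ tend to $1$, and $(c_*+r_*)/(\hk(c,r)\ell)$ tends to $0$, uniformly on this range. Hence Proposition~\ref{prop:bal} gives the result for large $K$.
\end{proof}

The passage to the LIL is by geometric blocks, as in \cite{Zeng,PRS}. Put $M_n=\max_{k\le n}\|d_k\|$. Since $t/L(t)$ increases to infinity, \eqref{K} implies $M_n=o(s_n/u_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $c_n$ and $r_n$ are positive for large $n$. The sequence $\Phi_n=\hk(c_n,r_n)$ is then non-decreasing, and $\sqrt{c_nr_n}\le\Phi_n\le2s_n^2$. Hence $\Phi_n\to\infty$ and $L(\Phi_n)\sim u_n^2$.

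Fix $\eta>0$ and let $I_j=\{n:(1+\eta)^j\le\Phi_n<(1+\eta)^{j+1}\}$. We ignore empty blocks and put $n_j=\max I_j$. Then $u_n^2\sim\ln j$, uniformly for $n\in I_j$. So for large $j$, Theorem~\ref{thm:tail} applies to $(x_k)_{k\le n_j}$ at both levels $\ell=(1+\eta)\ln j$ and $2\ell$.

Use Lemma~\ref{lem:max} with $\epsilon=e^{-\ell}$, $\gamma=\Phi_{n_j}$, $\gamma_1=(1+\eta)\Phi_{n_j}\ell$ and $\gamma_2=2\gamma_1$. We obtain projections $P_j$ with $\tau(1-P_j)=O(j^{-1-\eta}\ln j)$ and
\[
\|x_nP_j\|^2\le(1+\eta)\Phi_n\big((1+\eta)^2\ln j+1\big)\qquad(n\in I_j).
\]
For $P=\bigwedge_{j\ge j_0}P_j$, the trace $\tau(1-P)$ tends to $0$ as $j_0\to\infty$, and $\limsup_n\|x_nP\|^2/(\Phi_nu_n^2)\le(1+\eta)^3$. This proves the first assertion. The others follow from parts (1) and (3) of Lemma~\ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
Fix $\eta>0$, and let $K$ be given by Proposition~\ref{prop:unbal}. Define $I_j$ and $n_j$ as above, with $s_n^2$ in place of $\Phi_n$. Put $c=(1+\eta)^{j+1}$ and $\delta_j=\max\{\psi((1+\eta)^j),j^{-2}\}$. The hypothesis gives $\sum_j\delta_j^{m+1}<\infty$.

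For large $j$, either $(x_k)_{k\le n_j}$ or its adjoint is of type $(c,\delta_jc,M_{n_j})$. The number $\ell=(m+1)\ln(1/(K\delta_j))$ is positive and $O(\ln j)$, so $M_{n_j}^2\ell=o(c)$. Thus Proposition~\ref{prop:unbal} applies with $(m,\ell)$ and with $(2m+1,2\ell)$. Lemma~\ref{lem:max} with $\gamma=\eta c$ gives projections $P_j$ with $\tau(1-P_j)=O(\delta_j^{m+1})$ and
\[
\|x_nP_j\|^2\le(1+\eta)\big(m+\eta(m+2)\big)s_n^2\qquad(n\in I_j).
\]
We conclude as before.
\end{proof}

\section{LIL for termwise variances}\label{sec:step}

In this section we use
\[
\bar c_n=\sum_{k=1}^n\|E_{k-1}(d_k^*d_k)\|,\qquad\bar r_n=\sum_{k=1}^n\|E_{k-1}(d_kd_k^*)\|,\qquad\bar u_n=L(\max\{\bar c_n,\bar r_n\})^{1/2}.
\]
They agree with $c_n,r_n,u_n$ if, for instance, the two conditional variances do not depend on $k$. They also agree with them in the example constructed for Theorem~\ref{thm:opt}(1). So the next result is optimal for every fixed ratio.

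\begin{thm}\label{thm:step}
If \eqref{K} holds, then $\displaystyle\limsup_{n\to\infty}\frac{x_n}{\kappa(\bar c_n,\bar r_n)^{1/2}\,\bar u_n}\auleq1$.
\end{thm}

Write $\tilde x=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$ and $\Lambda_a=\Lambda(\sL_a,\sR_a)$. By Duhamel's formula, $\Lambda_{e^h}$ is the derivative of the exponential map at a self-adjoint $h$.

\begin{lem}\label{lem:hess}
Let $(\alpha,\beta)$ be admissible and $\eta>0$. There is $C>0$ such that for all $x,d\in\CM$, with $\sigma=e^{\tilde x}$ and $G=\diag(\beta dd^*,\alpha d^*d)$,
\[
\langle\tilde d,\Lambda_\sigma\tilde d\rangle\le(1+\eta)\Tr((\sigma+C)G).
\]
\end{lem}

\begin{proof}
Since $\CM$ is finite, $x=vh$ with $v$ unitary and $h\ge0$. Conjugating by $\diag(v^*,1)$, we may assume $x=h$. Put $g=\beta dd^*+\alpha d^*d$, so that $\Tr(\sigma G)=\tau(g\cosh h)$. Write $d=d'+id''$ with $d',d''$ self-adjoint. Conjugation by $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ gives
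\[
\langle\tilde d,\Lambda_\sigma\tilde d\rangle=\langle d',\Lambda_{e^h}d'\rangle+\langle d',\Lambda_{e^{-h}}d'\rangle+2\langle d'',\Lambda(\sL_{e^h},\sR_{e^{-h}})d''\rangle .
\]
Let $a=e^{\pm h}$, $y=\Lambda_ad'$ and $J=\beta\sL_a+\alpha\sR_a$. As $y$ is self-adjoint, \eqref{eq:sym} and \eqref{eq:adm} give $\langle y,J^{-1}y\rangle\le\frac12\langle y,d'\rangle$. Hence
\[
\langle y,d'\rangle^2\le|\langle y,d\rangle|^2\le\tfrac12\langle y,d'\rangle\langle d,Jd\rangle=\tfrac12\langle y,d'\rangle\,\tau(ag).
\]
So the first two terms add up to at most $\tau(g\cosh h)$.

For $\mu\le1$ and any $\epsilon>0$ we have $\Lambda(\lambda,\mu)\le\Lambda(\lambda,1)\le\epsilon\lambda+C_\epsilon$. Also $2d''^2\le dd^*+d^*d$. So the third term is at most $\tau((2\epsilon\cosh h+C_\epsilon)g)/\min\{\alpha,\beta\}$. It remains to take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
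Fix an admissible pair and $\eta>0$, let $C$ be given by Lemma~\ref{lem:hess}, and let $\theta>0$. For $k\le n$ and $0\le v\le1$ put $G=\diag(\beta d_kd_k^*,\alpha d_k^*d_k)$ and
\[
\sigma=\exp(\theta\tilde x_{k-1}+\theta v\tilde d_k),\qquad\phi(v)=\Tr(\sigma+C),\qquad g(v)=\Tr((\sigma+C)G).
\]
Then $\phi'(0)=0$ and $\phi''\le(1+\eta)\theta^2g$. The logarithmic mean is at most the arithmetic mean, so
\[
g'=\theta\langle G,\Lambda_\sigma\tilde d_k\rangle\le\theta\Tr(\sigma G^2)^{1/2}\Tr(\sigma\tilde d_k^2)^{1/2}\le C'\theta M_n\,g,
\]
where $C'$ depends only on $\alpha,\beta$. At $v=0$, the diagonal entries of $\sigma$ are $\cosh(\theta|x_{k-1}^*|)$ and $\cosh(\theta|x_{k-1}|)$. They lie in $\CM_{k-1}$ and have the same trace. Hence
\[
g(0)\le\tfrac12\big(\alpha\|E_{k-1}(d_k^*d_k)\|+\beta\|E_{k-1}(d_kd_k^*)\|\big)\phi(0).
\]
By Taylor's formula, $\phi(1)\le\phi(0)+\frac12(1+\eta)\theta^2e^{C'\theta M_n}g(0)$. With $V=\alpha\bar c_n+\beta\bar r_n$, iteration gives
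\[
\tau(e^{\theta|x_n|})\le2(1+C)\exp\big(\tfrac14(1+\eta)e^{C'\theta M_n}\theta^2V\big).
\]
Take $\theta=2\sqrt{\ell/V}$. If $M_n^2\ell/V$ is small enough and $\ell$ is large enough, then
\[
\tau\big(|x_n|>(1+\eta)^2\sqrt{V\ell}\big)\le2(1+C)e^{-(1+\eta)^2\ell}\le e^{-\ell}.
\]

By Lemma~\ref{lem:kappa}(2) and compactness, finitely many admissible pairs approximate $\kappa$ on the range $q_0^{-1}\le c/r\le q_0$. Outside this range $\kappa=\hk$. Therefore Theorem~\ref{thm:tail} holds with $\kappa$ in place of $\hk$ when $(c,r)=(\bar c_n,\bar r_n)$. Since $\bar c_n\ge c_n$ and $\bar r_n\ge r_n$, condition \eqref{K} also holds for the barred quantities. The proof of Theorem~\ref{thm:main} now applies with $\Phi_n=\kappa(\bar c_n,\bar r_n)$.
\end{proof}

\section{Optimality}\label{sec:opt}

Our examples use the Holstein--Primakoff approximation \cite{HP} of a sum of spins by a bosonic creation operator. We couple the spins to a shift so that the model is tracial.

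\begin{lem}\label{lem:block}
Let $c,r,M>0$. In each of the following cases there is a martingale $(x_k)_{k=0}^n$ of type $(c,r,M)$ with the stated property. Its conditional variances $E_{k-1}(d_k^*d_k)$ and $E_{k-1}(d_kd_k^*)$ do not depend on $k$, and have norms $c/n$ and $r/n$.
\begin{enumerate}
\item If $\eta>0$ and $\ell\ge\ell_0(c/r,\eta)$: $\ \tau\big(\re x_n>(1-\eta)\sqrt{\kappa(c,r)\ell}\big)\ge e^{-\ell}$.
\item If $p=r/c\le1/2$ and $m\ge1$ is an integer: $\ \tau\big(|x_n|^2>(1-2p)mc\big)\ge p^m/8$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $0<p<1$ with $p\le\min\{c/r,r/c\}$, and an integer $m\ge1$. The space $\ell_2\otimes(\mathbb C^2)^{\otimes n}$ has the basis $e_i\otimes e_{\epsilon_1}\otimes\dots\otimes e_{\epsilon_n}$, with $i\ge0$ and $\epsilon_k\in\{0,1\}$. Consider the product state whose density is diagonal, with eigenvalues
\[
(1-p)(1+p)^{-n}p^{\,i+\epsilon_1+\dots+\epsilon_n}.
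\]
Let $\CM_k$ consist of the operators that commute with this density and act only on $\ell_2$ and the first $k$ spins. The state restricts to a faithful normal trace $\tau$ on $\CM_n$. The expectation $E_k$ is obtained by applying the state to the last $n-k$ spins.

Let $Se_i=e_{i+1}$ on $\ell_2$, and let $\sigma_k$ be the matrix unit $e_0\mapsto e_1$ of the $k$-th spin. Then $v_k=S^*\sigma_k$ lies in $\CM_k$, and
\[
v_k^2=0,\qquad E_{k-1}v_k=0,\qquad E_{k-1}(v_k^*v_k)=\frac{SS^*}{1+p},\qquad E_{k-1}(v_kv_k^*)=\frac p{1+p}.
\]
Define
\[
d_k=\frac{\sqrt{c-pr}\;v_k+\sqrt{r-pc}\;v_k^*}{\sqrt{(1-p)n}}.
\]
The conditional variances are as stated, and $\|d_k\|\le M$ for large $n$.

Let $\Sigma=\sum_k\sigma_k$. We use the standard decomposition of $(\mathbb C^2)^{\otimes n}$ under $\mathfrak{sl}_2$. For $h\le n/2$, the kernel of $\Sigma^*$ in the span of the basis vectors with $h$ ones has dimension
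\[
\binom nh-\binom n{h-1}=\binom nh\Big(1-\frac h{n-h+1}\Big).
\]
Each vector $f_0$ of an orthonormal basis of this kernel starts an orthonormal chain $f_0,\dots,f_{n-2h}$ with
\[
\Sigma f_{i-1}=\omega_if_i,\qquad\Sigma^*f_i=\omega_if_{i-1},\qquad\omega_i=\sqrt{i(n-2h-i+1)} .
\]
Different chains are orthogonal.

Keep only the chains with $|h-\frac{pn}{1+p}|\le n^{2/3}$, and let $n$ be large. For each of them, the vectors $e_{m-i}\otimes f_i$, $0\le i\le m$, span a subspace that reduces $x_n$. On this subspace the density is the scalar $(1-p)p^{m+h}(1+p)^{-n}$. By Chebyshev's inequality for the binomial law, the sum of these scalars over the retained chains tends to $(1-p)^2p^m$. The matrix of $x_n$ on the subspace tends, uniformly over these chains, to
\[
Y=\sum_{i=1}^m\sqrt{\frac i{1+p}}\Big(\sqrt{c-pr}\;e_{i,i-1}+\sqrt{r-pc}\;e_{i-1,i}\Big).
\]
So for $\gamma<\|Y\|$ and large $n$, we have $\tau(|x_n|>\gamma)\ge\frac12(1-p)^2p^m$. The same bound holds for $\tau(\re x_n>\gamma)$ if $\gamma$ is below the largest eigenvalue of $\re Y$.

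If $p=r/c$, then $\|Y\|^2=(1-p)mc$, which gives (2). For (1), choose $p$ almost optimal in \eqref{eq:kappa}. Let $m$ be the largest integer with $\frac12(1-p)^2p^m\ge e^{-\ell}$, so that $m\sim\ell/\ln(1/p)$ as $\ell\to\infty$. Test $\re Y$ on the indicator of the last $\lceil\sqrt m\,\rceil$ coordinates. This shows that its largest eigenvalue is at least
\[
(1-o(1))\sqrt{\frac m{1+p}}\,\big(\sqrt{c-pr}+\sqrt{r-pc}\big),
\]
and (1) follows.
\end{proof}

Given finite martingales with terminal values $X_1,X_2,\dots$, we run them one after another in the infinite tensor product of their algebras. We take $\CM_0$ to be the tensor product of their initial algebras. This gives a martingale $(x_n)$ with $x_{N_j}=X_1+\dots+X_j$, where $N_j$ is the end of the $j$-th block. The variances $c_n$ and $r_n$ are additive over the blocks, because norms of positive operators in different tensor factors add. We always take differences of norm at most $1$, so that \eqref{K} holds as soon as $s_n\to\infty$.

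\begin{lem}\label{lem:glue}
If $\gamma_{j-1}/\gamma_j\to0$ and $\sum_j\tau(|X_j|\ge\gamma_j)=\infty$, then $x_{N_j}/\gamma_j$ reaches $1$.
\end{lem}

\begin{proof}
Suppose that $x_{N_j}/\gamma_j$ is a.u.\ bounded by some $K\in(0,1)$. Since $X_j=x_{N_j}-x_{N_{j-1}}$, so is $|X_j|/\gamma_j$. An a.u.\ bound remains valid in any von Neumann subalgebra containing the sequence \cite[Remark 2.3]{PRS}. The $|X_j|$ generate a commutative algebra, in which they are independent random variables. So $\limsup_j|X_j|/\gamma_j\le K$ almost surely. This contradicts the second Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In each case we choose $0=T_0<T_1<\cdots$ with $T_j/T_{j-1}\to\infty$, and put $\Delta_j=T_j-T_{j-1}\sim T_j$. Except in (3) we take $T_j=j!$ for $j\ge1$, so that $L(T_j)\sim\ln j$. The lower bounds on the blocks are needed only for large $j$.

\emph{(1):} Use Lemma~\ref{lem:block}(1) with $(c,r)=(q\Delta_j,\Delta_j)$, $\ell=\ln j$, and $\eta=\eta_j$ tending to $0$ slowly. Then $c_n=qr_n$, and Lemma~\ref{lem:glue} applies with $\gamma_j^2\sim\kappa(c_{N_j},r_{N_j})u_{N_j}^2$.

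\emph{(2) and (3):} Use Lemma~\ref{lem:block}(2) with $c=\Delta_j$, $p=p_j=\psi(T_j)/2$ and $m=m_j$. Since $\psi$ is regular,
\[
r_n\le\frac12\int_0^{c_n}\psi(t)\,dt\le\frac12\psi(c_n)\int_0^{c_n}\sqrt{c_n/t}\,dt=\psi(c_n)c_n .
\]
For (2), take $m_j=\lfloor\ln j/\ln(1/p_j)\rfloor$ for large $j$. Then $m_j\to\infty$, $m_j=O(\ln j)$ and $p_j^{m_j}\ge1/j$. So Lemma~\ref{lem:glue} applies with
\[
\gamma_j^2=(1-2p_j)m_j\Delta_j\sim\Lambda(T_j,\psi(T_j)T_j)\,L(T_j).
\]
For (3), take $m_j=m$. We have $\sum_k\psi(Ti^k)^m=\infty$ for all $T>0$ and $i\ge2$. So we can let $T_j/T_{j-1}$ tend to infinity slowly enough that $\sum_jp_j^m=\infty$. Then Lemma~\ref{lem:glue} applies with $\gamma_j^2\sim mT_j$.

\emph{(4):} A homogeneous function is concave if and only if it is superadditive. So by Lemma~\ref{lem:kappa}(4) there are $c,r>0$ and positive numbers with $a_1+a_2=b_1+b_2=1$ such that
\[
N':=\sum_{i=1}^2\kappa(a_i^2c,b_i^2r)^{1/2}>N:=\kappa(c,r)^{1/2}.
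\]
Put $c^{(i)}=ca_i/b_i$ and $r^{(i)}=rb_i/a_i$. Then
\[
\sum_ib_ic^{(i)}=c,\qquad\sum_ia_ir^{(i)}=r,\qquad\sum_i\big(a_ib_i\,\kappa(c^{(i)},r^{(i)})\big)^{1/2}=N' .
\]

Fix small $\epsilon,\eta>0$ and let $\ell$ be large. For $i=1,2$, let $Z_i$ be the terminal value given by Lemma~\ref{lem:block}(1) for the variances $(\epsilon c^{(i)},\epsilon r^{(i)})$ and the level $\epsilon\ell$. Let $Z_3$ be the one for $((1-\epsilon)c,(1-\epsilon)r)$ and the level $(1-\epsilon)\ell$. Denote by $P_1,P_2,P_3$ the corresponding spectral projections of the real parts.

Realize the first two martingales on the tensor product of their filtrations. Embed it, preserving the trace, in a $\mathrm{II}_1$ factor $\mathcal F$, for instance its free product with the hyperfinite $\mathrm{II}_1$ factor. Append $\mathcal F$ to the filtration. Choose a projection $P\in\mathcal F$ of trace $e^{-\epsilon\ell}$, and $v_i\in\mathcal F$ with $v_i^*v_i=P$ and $v_iv_i^*\le P_i$. Put
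\[
U=\begin{pmatrix}\sqrt{a_1}\,v_1\\\sqrt{a_2}\,v_2\end{pmatrix},\qquad V=\begin{pmatrix}\sqrt{b_1}\,v_1\\\sqrt{b_2}\,v_2\end{pmatrix},\qquad X=\diag(Z_1,Z_2)\otimes1+UV^*\otimes Z_3,
\]
where $M_2(\mathcal F)$ now carries its normalized trace. Then $X$ is the terminal value of a martingale that runs through the first summand and then through the second.

The sum of its conditional column variances is at most
\[
\epsilon\diag(c^{(1)},c^{(2)})+(1-\epsilon)c\,VV^* .
\]
The compression of this operator by the projection $VV^*$ is $cVV^*$, and its other three corners are $O(\epsilon)$. So its norm is at most $(1+C\epsilon^2)c$, with $C$ independent of $\epsilon,\eta,\ell$. In the same way, using $UU^*$, the row variance is at most $(1+C\epsilon^2)r$.

On the other hand,
\[
(U\otimes P_3)^*X(V\otimes P_3)=\sum_{i=1}^2\sqrt{a_ib_i}\;v_i^*Z_iv_i\otimes P_3+P\otimes P_3Z_3P_3 .
\]
The real part of this operator is at least $\gamma\,P\otimes P_3$, where $\gamma=(1-\eta)(N+\epsilon(N'-N))\sqrt\ell$. Hence $\|X\xi\|\ge\gamma\|\xi\|$ on the range of $VV^*\otimes P_3$, and so $\tau(|X|\ge\gamma)\ge\frac12e^{-\ell}$.

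Take $X_j=\sqrt{\Delta_j}\,X$ with $\ell=\ln j$. Then $s_n\to\infty$ and
\[
\kappa(c_{N_j},r_{N_j})\,u_{N_j}^2\le(1+C\epsilon^2+o(1))N^2T_j\ln j .
\]
By Lemma~\ref{lem:glue}, the sequence $x_n/(\kappa(c_n,r_n)^{1/2}u_n)$ reaches
\[
(1-\eta)\,\frac{1+\epsilon(N'-N)/N}{(1+C\epsilon^2)^{1/2}} .
\]
This exceeds $1$ if first $\epsilon$ and then $\eta$ are chosen small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} E.~A. Carlen and A. Vershynina, \emph{Recovery map stability for the data processing inequality}, J. Phys. A \textbf{53} (2020), 035204.

\bibitem{Cuc} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. \textbf{1} (1971), 17--27.

\bibitem{HP} T. Holstein and H. Primakoff, \emph{Field dependence of the intrinsic domain magnetization of a ferromagnet}, Phys. Rev. \textbf{58} (1940), 1098--1113.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities}, Ann. Probab. \textbf{31} (2003), 948--995.

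\bibitem{Kol} A. Kolmogoroff, \emph{\"Uber das Gesetz des iterierten Logarithmus}, Math. Ann. \textbf{101} (1929), 126--135.

\bibitem{Kon} M. Konwerska, \emph{The law of the iterated logarithm in noncommutative probability}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2008.

\bibitem{LR} A. Lesniewski and M.~B. Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. \textbf{40} (1999), 5702--5724.

\bibitem{Mar} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

\bibitem{NS} M. Nussbaum and A. Szko\l a, \emph{The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist. \textbf{37} (2009), 1040--1057.

\bibitem{PRS} S. Panja, \'E. Ricard and D. Saha, \emph{Non-commutative law of iterated logarithm}, arXiv:2509.22037.

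\bibitem{PS} S. Panja and D. Saha, \emph{Weighted logarithm laws in non-commutative probability}, arXiv:2611.10387.

\bibitem{Ran} N. Randrianantoanina, \emph{Triple operator version of the Golden--Thompson inequality for traces on von Neumann algebras}, Ann. Inst. Fourier \textbf{74} (2024).

\bibitem{Stout} W.~F. Stout, \emph{A martingale analogue of Kolmogorov's law of the iterated logarithm}, Z. Wahrsch. Verw. Gebiete \textbf{15} (1970), 279--290.

\bibitem{Tropp} J.~A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16} (2011), 262--270.

\bibitem{Zeng} Q. Zeng, \emph{Kolmogorov's law of the iterated logarithm for noncommutative martingales}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015), 1124--1130.

\end{thebibliography}

\end{document}
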